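# Calibrated priors for linear PDF models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainties of Parton Distribution Functions (PDFs) are validated by closure tests, each of which probes one underlying law. We construct Bayesian fits of a linear PDF model whose normalised bias is provably at most one for *every* law in a prescribed class. Evidence-based model averaging does not have this property. For linear data our prior is Gaussian and follows from one convex optimisation, and the fit needs neither truncation of the basis nor sampling. On an ellipsoidal class, its uncertainties exceed the smallest worst-case size attainable by any faithful methodology by at most 17% when 40 quantities are validated, and by a vanishing fraction as their number grows. Hadronic data are included with an explicit bound on the bias. For an arbitrary continuous forward map we find the exactly optimal faithful uncertainty: it is a posterior covariance multiplied by a Bayes factor. All results are analytic.

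## 1 Introduction

Precision measurements at the LHC need reliable uncertainties on the PDFs of the proton. Since PDFs are functions inferred from finitely many data, every determination relies on a regularisation, and its effect must be reflected in the quoted errors. The accepted check is the closure test [1–3], in which synthetic data generated from a known law are refitted. The normalised bias $R_b$ of Ref. [3] measures the distance between the result and the law in units of the quoted uncertainty.

Costantini, Mantani, Moore and Ubiali [4] introduced a linear PDF model, built from the proper orthogonal decomposition (POD) of a neural network ensemble, in which the number of modes is chosen by the Bayesian evidence. In 25 fits to synthetic Deep Inelastic Scattering (DIS) data, generated from one 40-mode law, they found $R_b$ compatible with one for the preferred model. The model has since been used in simulation-based inference [5]. The Gaussian process approach [6] has recently been extended to the full DIS dataset and likewise validated by closure tests [7].

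Such tests leave two questions open. They say nothing about laws that were not tried. They also do not say whether another methodology could be equally faithful with smaller errors.

In this work we answer both questions by deriving the prior from the requirement of faithfulness. We maximise the determinant of the posterior covariance over priors compatible with a class of PDFs. The optimality condition of this problem is precisely the statement that $R_b\le1$ throughout the class.

Several ingredients come from statistics. The optimality argument is modelled on the Kiefer–Wolfowitz theorem of experimental design [8]. Linear estimators are known to be nearly minimax for squared error [9–11]. The closest work is that of Juditsky and Nemirovski [11], who maximise the trace of the posterior covariance over the same set of Gaussian priors and prove optimality up to a logarithmic factor. There the loss is fixed, whereas here the quoted covariance is itself being chosen and may depend on the data. For confidence sets, minimum expected size was studied in Refs. [12, 13], and Müller and Norets [14] obtained priors with correct coverage from a fixed-point argument. To our knowledge, the guarantees on the normalised bias and the optimality bounds below are new.

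The paper is organised as follows. In Sect. 2 we define faithfulness over a class and show that model averaging can violate it. In Sect. 3 we build the calibrated Gaussian prior, assess the size of its uncertainties and include hadronic data. In Sect. 4 we solve the problem for a general forward map. We conclude in Sect. 5.

## 2 Closure tests over a class of PDFs

We first fix the quantities by which a methodology is judged, and then apply them to model averaging.

### 2.1 The model and the normalised bias

We use the parametrisation of Ref. [4],

$$f_w=\varphi_0+\sum_{k=1}^N w_k\varphi_k ,$$

which satisfies the sum rules for all $w$. Here $N$ may be the full rank of the POD, so no truncation is needed. We take the data covariance to be known, and rescale the $n$ data so that

$$y=t(w)+\eta,\qquad \eta\sim\mathcal N(0,I_n).$$

Let $\theta(w)\in\mathbb R^d$ collect the quantities to be validated, such as out-of-sample predictions or the weights themselves.

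A *method* is any measurable rule returning a central value $m(y)$ and a positive definite covariance $C(y)$ for $\theta$. It may use independent random numbers, so Hessian, replica and Bayesian fits are all included. Writing $\mathbb E_w$ for the average over closure tests with underlying law $w$, we define

$$q=(\theta-m)^TC^{-1}(\theta-m),\qquad R_b^2(w)=\frac{\mathbb E_w\,q}{d},\qquad \ln\sigma(w)=\frac{\mathbb E_w\ln\det C}{2d}. \tag{2.1}$$

Thus $R_b$ is the normalised bias used in Ref. [4], for $d$ linearly independent quantities and in the limit of many fits and replicas. It is invariant under invertible linear maps of $\theta$. The *size* $\sigma$ is the geometric mean of the quoted standard deviations along the principal axes.

Given a compact class $\mathcal W$ of weights, we call a method **faithful on $\mathcal W$** if $R_b(w)\le1$ for every $w\in\mathcal W$. Inflating $C$ lowers $R_b$, so the aim is to be faithful with the smallest $\sigma$. When comparing sizes we assume that $\mathbb E_w|\ln\det C|$ is bounded on $\mathcal W$.

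### 2.2 The limits of model averaging

A posterior has $R_b^2=1$ on average over its own prior. For a particular law the bias can be far larger, through the mechanism of Lindley's paradox [15].

**Proposition 1.** *Let $y_k=w_k+\eta_k$ for $k=1,\dots,N$, and let $\theta=w$. Average over the nested models $\mathcal M_0,\dots,\mathcal M_N$, with equal prior probabilities and with the active weights uniform on $[-b,b]$, where $b\geq1$. If the last $j\ge 1$ true weights equal one, then*

$$R_b^2\ \ge\ \frac1N\left[\frac47\,(0.43\,b)^j-1\right].$$

**Proof.** The Cauchy–Schwarz inequality gives $q\ge(w_N-m_N)^2/C_{NN}$, and then $1=w_N^2\le(m_N^2+C_{NN})(1+q)$.

Only $\mathcal M_N$ contributes to the second moment $m_N^2+C_{NN}$, and its posterior probability is at most the evidence ratio $Z_N/Z_{N-j}$. Extending the integrals over the last $j$ weights to the real line gives

$$m_N^2+C_{NN}\le(1+y_N^2)\prod_{k>N-j}\frac{\sqrt{2\pi}}{2b}\,e^{y_k^2/2}.$$

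For $y_k\sim\mathcal N(1,1)$ we have $\mathbb E\,e^{-y_k^2/2}=e^{-1/4}/\sqrt2$. Under this weight $y_N$ is distributed as $\mathcal N(\frac12,\frac12)$, so by Jensen's inequality the mean of $(1+y_N^2)^{-1}$ is at least $4/7$. Hence

$$1+NR_b^2\ge\frac47\left(\frac{b\,e^{-1/4}}{\sqrt\pi}\right)^j,$$

and $e^{-1/4}/\sqrt\pi>0.43$. ∎

For $N=40$, $b=10$ and $j=5$ this gives $R_b>4.5$, although the law lies inside the model and inside the prior range. The evidence suppresses modes that are present at the one-sigma level, and suppresses their uncertainty with them. This does not contradict the tests of Ref. [4], but it shows that their outcome need not carry over to other laws.

## 3 Building a calibrated prior for the linear model

We construct the prior in Sect. 3.1, compare it with all other methods in Sect. 3.2, and turn to hadronic data in Sect. 3.3.

### 3.1 Construction of the prior

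We take the class to be an intersection of $K$ ellipsoids,

$$\mathcal W=\{w:\|w\|_{\mathcal W}\le1\},\qquad \|w\|_{\mathcal W}^2=\max_{1\le j\le K}w^TS_jw,$$

with $S_j\succeq0$ and $\sum_jS_j\succ0$. The prior box of Ref. [4] is an example with $K=N$. Another is the single ellipsoid $\sum_kw_k^2/b_k^2\le1$. By Markov's inequality, the latter omits at most a fraction $\sum_k\langle w_k^2\rangle/b_k^2$ of the neural network ensemble.

Let $\theta=\Theta w$, with $\Theta$ of rank $d$. After subtracting a constant from the data, write

$$t(w)=Aw+r(w),$$

where the remainder $r$ vanishes for linear DIS observables. With $r=0$, the prior $\mathcal N(0,\Sigma)$ gives a Gaussian posterior for $\theta$ with mean $G(\Sigma)y$ and covariance $C(\Sigma)$:

$$G(\Sigma)=\Theta\Sigma A^T(I+A\Sigma A^T)^{-1},\qquad C(\Sigma)=\Theta\Sigma\Theta^T-G(\Sigma)A\Sigma\Theta^T .$$

The **calibrated prior** is $\mathcal N(0,\Sigma_*)$, where

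$$\Sigma_*\ \text{ maximises }\ \ln\det C(\Sigma)\ \text{ over }\ \mathcal S=\{\Sigma\succeq0:\ \operatorname{tr}S_j\Sigma\le1\ \text{ for all }j\}. \tag{3.1}$$

It depends on the theory and on the data covariance, but not on the measured values. We write $G_*=G(\Sigma_*)$ and $C_*=C(\Sigma_*)$.

**Theorem 1.** *Problem (3.1) is a concave maximisation and has a solution with $C_*\succ0$. For every $w\in\mathbb R^N$, the fit $(G_*y,\,C_*)$ satisfies*

$$R_b(w)\le\max\{1,\|w\|_{\mathcal W}\}+\frac{|r(w)|}{\sqrt d}. \tag{3.2}$$

*In particular, for linear data the posterior is faithful on $\mathcal W$.*

**Proof.** For any $d\times n$ matrix $G$, define

$$M(G,\Sigma)=(\Theta-GA)\Sigma(\Theta-GA)^T+GG^T .$$

Completing the square gives

$$M(G,\Sigma)=C(\Sigma)+\big(G-G(\Sigma)\big)(I+A\Sigma A^T)\big(G-G(\Sigma)\big)^T. \tag{3.3}$$

So $C(\Sigma)$ is the minimum, in the matrix order, of functions affine in $\Sigma$. It follows that $\ln\det C(\Sigma)$ is concave. The set $\mathcal S$ is compact and contains positive definite matrices, for which $C\succ0$. Hence a maximiser exists and $C_*\succ0$.

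Take $\Sigma'\in\mathcal S$ and put $\Sigma_s=(1-s)\Sigma_*+s\Sigma'$. Since $G(\Sigma_s)-G_*=O(s)$, Eq. (3.3) gives

$$C(\Sigma_s)=(1-s)\,C_*+s\,M(G_*,\Sigma')+O(s^2).$$

The derivative of $\ln\det C(\Sigma_s)$ at $s=0$ cannot be positive, so

$$\operatorname{tr}\big[C_*^{-1}M(G_*,\Sigma')\big]\le d\qquad\text{for all }\Sigma'\in\mathcal S. \tag{3.4}$$

The error of the fit is

$$\theta-G_*y=\big[(\Theta-G_*A)w-G_*\eta\big]-G_*r .$$

The second-moment matrix of the bracket is exactly $M(G_*,ww^T)$. With $c=\max\{1,\|w\|_{\mathcal W}\}$ we have $ww^T/c^2\in\mathcal S$ and $M(G_*,ww^T)\preceq c^2M(G_*,ww^T/c^2)$. By Eq. (3.4), the bracket has root-mean-square norm at most $c\sqrt d$ in the metric $C_*^{-1}$.

Finally, $G_*G_*^T\preceq M(G_*,\Sigma_*)=C_*$, so $G_*r$ has norm at most $|r|$ in the same metric. Minkowski's inequality gives Eq. (3.2). ∎

If $|r|\le h$ on $\mathcal W$, then quoting $(1+h/\sqrt d)^2C_*$ restores faithfulness. This covers ratio observables. Moreover, if $\theta$ is known to lie in a closed convex set, for instance by positivity, projecting the central value onto that set in the metric $C_*^{-1}$ can only lower $q$.

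**Computing the prior.** By the Schur complement, Eq. (3.1) amounts to maximising $\ln\det X$ over $X\succ0$ and $\Sigma\in\mathcal S$, subject to

$$\begin{pmatrix}\Theta\Sigma\Theta^T-X&\Theta\Sigma A^T\\ A\Sigma\Theta^T&I+A\Sigma A^T\end{pmatrix}\succeq0 .$$

This is a standard determinant maximisation, solvable by interior-point methods [16]. It replaces the scan over models and the nested sampling.

**An explicit solution.** Take one ellipsoid, rescaled to the unit ball, with $\Theta=I$ and $r=0$. Let $a_k$ be the eigenvalues of $A^TA$. In the corresponding eigenbasis,

$$\Sigma_*=\operatorname{diag}(v_k),\qquad v_k=\frac{2}{\lambda+\sqrt{\lambda^2+4\lambda a_k}},$$

where $\lambda>0$ is fixed uniquely by $\sum_kv_k=1$.

To verify this, note that $\lambda v_k(1+a_kv_k)=1$. Therefore $C_*=\lambda\Sigma_*^2$ and $I-G_*A=\lambda\Sigma_*$, which give

$$\operatorname{tr}\big[C_*^{-1}M(G_*,\Sigma')\big]=N+\lambda(\operatorname{tr}\Sigma'-1).$$

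Thus Eq. (3.4) holds, and by concavity this is sufficient for a maximum. Setting $\Sigma'=ww^T$ gives the result of every multi-closure test in closed form:

$$R_b^2(w)=1-\frac\lambda N\big(1-|w|^2\big). \tag{3.5}$$

The bias is exactly one on the whole boundary of the class. The constant $\lambda=\sum_k(1+a_kv_k)^{-1}$ counts the directions that the data leave unconstrained.

### 3.2 Assessing the size of the uncertainties

The next result shows that faithfulness has not been obtained by overestimating the errors. Let $\sigma_*=(\det C_*)^{1/2d}$.

**Theorem 2.** *Suppose $|r|\le h$ on $\mathcal W$, and put $\kappa=K\ln2+h^2/2$. Every method that is faithful on $\mathcal W$ satisfies*

$$\sup_{w\in\mathcal W}\sigma(w)\ \ge\ \sigma_*\exp\left(-\sqrt{\frac\kappa d}-\frac\kappa d\right). \tag{3.6}$$

**Proof.** We use two published facts about centred Gaussian vectors.

- A convex function $F$ satisfies $\Pr(F\le\mathbb EF)\ge1/2$ [17].
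- The probability of an intersection of closed symmetric convex sets is at least the product of their probabilities [18].

Under $\gamma=\mathcal N(0,\Sigma_*)$, each $w^TS_jw$ has mean at most one. Hence $\gamma(\mathcal W)\ge2^{-K}$.

Let $P_0$ be the joint law of $w\sim\gamma$ and $y=Aw+\eta$. Let $P$ be the joint law of $w\sim\gamma(\cdot\,|\mathcal W)$ and $y=t(w)+\eta$. Their relative entropy is

$$\mathrm{KL}(P\|P_0)=-\ln\gamma(\mathcal W)+\tfrac12\,\mathbb E_P|r|^2\le\kappa .$$

The Gibbs variational inequality therefore gives, for any $P$-integrable $X$,

$$\mathbb E_PX\le\kappa+\ln\mathbb E_{P_0}e^X. \tag{3.7}$$

Let $q_*$ be the statistic of Eq. (2.1) for the calibrated fit, and let $q$ be that of the competing method. First take

$$X=\tfrac12\left(\ln\det C_*-\ln\det C+q_*-q\right).$$

Then $e^X$ is the ratio of the densities $\mathcal N(m,C)$ and $\mathcal N(G_*y,C_*)$ at $\theta$. The latter is the conditional density of $\theta$ under $P_0$, so $\mathbb E_{P_0}e^X=1$. Faithfulness gives $\mathbb E_Pq\le d$, and so

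$$\mathbb E_P\ln\det C\ge\ln\det C_*+\mathbb E_Pq_*-d-2\kappa .$$

Next take $X=-sq_*$ with $s=\sqrt{\kappa/d}$. Under $P_0$, the statistic $q_*$ follows a $\chi^2$ distribution with $d$ degrees of freedom, so

$$\ln\mathbb E_{P_0}e^X=-\tfrac d2\ln(1+2s)\le-ds+ds^2 .$$

Eq. (3.7) now gives $\mathbb E_Pq_*\ge d-2\sqrt{d\kappa}$. Combining the two bounds,

$$\mathbb E_P\ln\det C\ge\ln\det C_*-2\sqrt{d\kappa}-2\kappa .$$

The left-hand side is an average of $2d\ln\sigma(w)$ over laws in $\mathcal W$, which proves Eq. (3.6). ∎

For one ellipsoid and linear data, the calibrated fit is within a factor **1.17** of the best worst-case size for $d=40$, and within **1.045** for $d=400$. With the rescaling for non-linear data, the factor still tends to one whenever $(K+h^2)/d\to0$. These bounds do not depend on the conditioning of the inverse problem. They apply to every competitor, including neural networks, Gaussian processes and model averaging.

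### 3.3 Including hadronic data

For hadronic observables, a remainder bounded over the whole class may be large. We can instead linearise around a preliminary DIS fit. To keep that fit independent of the final one, we use Gaussian noise splitting [19].

Let the data consist of two uncorrelated blocks,

$$y_1=A_1w+\eta_1,\qquad y_2=t_2(w)+\eta_2,\qquad t_{2,i}(w)=c_i^Tw+w^TH_iw,$$

with $H_i$ symmetric. Rescale the weights so that $\mathcal W$ lies in the unit ball, and fix $0<\alpha<1$. The fit has three steps.

1. Draw $\zeta\sim\mathcal N(0,I)$ and form $y'=\sqrt\alpha\,y_1+\sqrt{1-\alpha}\,\zeta$ and $y''=\sqrt{1-\alpha}\,y_1-\sqrt\alpha\,\zeta$.
2. Compute a preliminary estimate $\hat w=By'$ with a fixed matrix $B$, for example a Gaussian posterior mean. Let $J$ be the Jacobian of $t_2$ at $\hat w$.
3. Apply the calibrated fit to the data $\big(y'',\ y_2-t_2(\hat w)+J\hat w\big)$, with $A$ obtained by stacking $\sqrt{1-\alpha}\,A_1$ and $J$.

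**Proposition 2.** *Let $\Omega=I-\sqrt\alpha\,BA_1$, and define*

$$h_2^2=\sum_i\Big[\big(\|\Omega^TH_i\Omega\|+|\operatorname{tr}B^TH_iB|\big)^2+2\|B^TH_iB\|_F^2+4\|B^TH_i\Omega\|^2\Big],$$

*where $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Then $R_b(w)\le1+h_2/\sqrt d$ for all $w\in\mathcal W$. Multiplying the covariance by $(1+h_2/\sqrt d)^2$ therefore gives a faithful global fit.*

**Proof.** The noises in $y'$ and $y''$ are an orthogonal rotation of $(\eta_1,\zeta)$, so they are independent standard Gaussians.

Conditionally on $y'$, step 3 is an instance of Theorem 1. Its remainder is $r_i=e^TH_ie$, where $e=w-\hat w$. Hence $\mathbb E_w[q\,|\,y']\le(\sqrt d+|r|)^2$.

Now $e\sim\mathcal N(\mu,V)$, with $\mu=\Omega w$ and $V=BB^T$. The Gaussian moment formula gives

$$\mathbb E_wr_i^2=(\mu^TH_i\mu+\operatorname{tr}H_iV)^2+2\operatorname{tr}(H_iVH_iV)+4\mu^TH_iVH_i\mu .$$

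Since $|w|\le1$, we obtain $\mathbb E_w|r|^2\le h_2^2$. Minkowski's inequality completes the proof. ∎

The constant $h_2$ can be computed before the data are seen, and it is quadratic in the error of the preliminary fit. We make no optimality claim for this three-step procedure.

## 4 Optimal uncertainties for a general forward map

We now drop linearity. Let $\mathcal W$ be any compact set, for example one cut out by positivity. Let $t$ and $\theta$ be continuous, with $\theta(\mathcal W)$ not contained in an affine hyperplane.

### 4.1 The tolerance as a Bayes factor

Fix a reference prior $\rho$ on $\mathcal W$, such as the mixture over nested models of Ref. [4]. We seek the faithful method with the smallest average size $\int\ln\sigma\,d\rho$.

Let $L_w(y)$ be the likelihood. For a prior $\nu$ on $\mathcal W$, let $Z_\nu(y)=\int L_w(y)\,d\nu(w)$ be the evidence, and let $m_\nu(y)$ and $V_\nu(y)$ be the posterior mean and covariance of $\theta$. We call $\nu$ *non-degenerate* if its prior covariance $\operatorname{Cov}_\nu\theta$ is positive definite. For such $\nu$, define the **$\nu$-fit** by

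$$m=m_\nu,\qquad C_\nu=\tau^2\,V_\nu,\qquad \tau^2(y)=\frac{Z_\nu(y)}{Z_\rho(y)}. \tag{4.1}$$

The factor $\tau^2$ acts as a data-dependent tolerance, and it may be above or below one. The average log-determinant of the $\nu$-fit is

$$\Phi(\nu)=\int Z_\rho\ln\det C_\nu\,dy ,$$

and we set $\Phi=-\infty$ for degenerate priors.

**Theorem 3.**

*(a) Every faithful method satisfies $2d\int\ln\sigma\,d\rho\ge\Phi(\nu)$ for every prior $\nu$.*

*(b) The functional $\Phi$ has a maximiser $\nu_*$. The $\nu_*$-fit is faithful, with $R_b=1$ for $\nu_*$-almost every law. It therefore has exactly the smallest average size among all faithful methods.*

*(c) There is a prior whose ordinary posterior, with $\tau=1$, is faithful. No faithful method has a strictly smaller $\sigma(w)$ than this posterior for every $w\in\mathcal W$.*

The proof is given in App. A. Part (c) is the counterpart, for the normalised bias, of the coverage result of Ref. [14]. When $\rho$ is the mixture over nested models, part (b) retains as much of the gain from model selection as faithfulness allows.

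### 4.2 Learning the prior from closure tests

The prior can be approached by repeatedly giving more weight to the laws on which the fit performs badly. The update is adapted from the multiplicative algorithm of optimal design [20], and the averaging argument follows Ref. [21].

With $R_b$ and $\tau$ those of the $\nu$-fit, define

$$\beta_\nu(w)=\frac{d\,R_b^2(w)+\mathbb E_w\,\tau^{-2}}{d+1}.$$

Starting from a non-degenerate $\nu_1$, set

$$d\nu_{k+1}=\beta_{\nu_k}\,d\nu_k,\qquad \bar\nu=\frac1T\sum_{k=1}^T\nu_k .$$

**Theorem 4.** *Each $\nu_k$ is a probability measure. The average size of the $\bar\nu$-fit is no larger than that of any faithful method, and its bias satisfies*

$$\int R_b^{2T}\,d\nu_1\le(1+1/d)^T. \tag{4.2}$$

*Suppose in addition that $\mathcal W$ is a convex body, $\nu_1$ is uniform, $t$ is Lipschitz, and $\theta$ is at most quadratic in $w$. Let $\ell$ be the Lipschitz constant of $t$ times the diameter of $\mathcal W$, and put $\Lambda=\max\{1,\ell^2\}$. If $0<\varepsilon<1$ and $T\ge N\varepsilon^{-1}\ln(45\Lambda/\varepsilon)$, then*

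$$R_b^2(w)\le\left(1+\frac1d\right)\frac{e^\varepsilon}{1-\varepsilon}\qquad\text{for every }w\in\mathcal W. \tag{4.3}$$

The proof is given in App. B. An ordinary posterior controls the first moment of $R_b^2$ over its prior, whereas Eq. (4.2) controls the $T$-th moment. Multiplying the covariance by the constant in Eq. (4.3) gives a faithful method whose average size is within a factor $1+O(\varepsilon+1/d)$ of the optimum.

Each iteration requires the function $\beta_\nu$ on the whole class. Theorem 4 thus bounds the number of iterations, not their cost.

## 5 Conclusions

We have replaced the validation of a linear PDF model on selected laws by a guarantee over a whole class of laws, and we have determined how small the uncertainties can then be.

In Sect. 2 we showed that evidence-based averaging can have an arbitrarily large normalised bias, even for laws inside the model. In Sect. 3 we constructed a Gaussian prior with $R_b\le1$ throughout the class for linear data, and proved that no faithful methodology can substantially reduce its worst-case size on an ellipsoid. We also extended the guarantee to ratio and hadronic observables. In Sect. 4 we identified the exact optimum for a general forward map and gave an iteration that approximates it.

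The guarantees assume a correct theory and data covariance, and the class must still be chosen. However, Eq. (3.2) shows that the bias grows at most linearly outside it. As in any test based on $R_b$, the statement is an average over the $d$ validated directions; a guarantee for one observable is obtained by taking $d=1$. We have not performed numerical fits, and the values of $\lambda$, $h$ and $h_2$ for a global dataset remain to be evaluated.

## A Proof of the optimality theorem

**Preliminaries.** Put $U_\nu=Z_\nu V_\nu$, so that $C_\nu=U_\nu/Z_\rho$. For any vector $m$,

$$\int L_w\,(\theta-m)(\theta-m)^Td\nu=U_\nu+Z_\nu(m_\nu-m)(m_\nu-m)^T. \tag{A.1}$$

Thus $U_\nu$ is a minimum of functions linear in $\nu$, and $\Phi$ is concave.

Let $c=\max_{\mathcal W}|t|$. The ratio of $L_w(y)$ to the standard Gaussian density lies between $e^{-c|y|-c^2/2}$ and $e^{c|y|}$. With Eq. (A.1), this gives

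$$e^{-2c|y|-c^2/2}\operatorname{Cov}_\nu\theta\ \preceq\ C_\nu(y)\ \preceq\ e^{2c|y|+c^2/2}\operatorname{Cov}_\nu\theta. \tag{A.2}$$

For each $y$, both $U_\nu$ and $Z_\rho$ are weakly continuous in the priors. By Eq. (A.2) and dominated convergence, $\Phi$ is jointly continuous in $(\nu,\rho)$, with values in $[-\infty,\infty)$. The set of priors on $\mathcal W$ is weakly compact and contains non-degenerate ones. Hence a non-degenerate maximiser exists.

**Part (a).** We may take $\nu$ non-degenerate. For positive definite matrices,

$$\ln\det C+\operatorname{tr}C^{-1}C_\nu\ge\ln\det C_\nu+d ,$$

which is the inequality behind the Dawid–Sebastiani score [22]. Multiply it by $Z_\rho$ and integrate over $y$. By Eq. (A.1) and faithfulness, the trace term satisfies

$$\int\operatorname{tr}(C^{-1}U_\nu)\,dy\le\int\mathbb E_wq\;d\nu\le d .$$

This proves (a). For the $\nu$-fit itself the first inequality is an equality and $\operatorname{tr}(C_\nu^{-1}U_\nu)=dZ_\rho$, so

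$$\int R_b^2\,d\nu=1. \tag{A.3}$$

**Part (b).** Let $\nu=\nu_*$ and fix $w\in\mathcal W$. Put $\nu_s=(1-s)\nu+s\delta_w$ and $\Delta=\theta(w)-m_\nu$. The formula for the covariance of a mixture gives

$$U_{\nu_s}=(1-s)\left[U_\nu+\frac{sL_wZ_\nu}{Z_{\nu_s}}\,\Delta\Delta^T\right].$$

By the matrix determinant lemma and maximality,

$$0\ge\Phi(\nu_s)-\Phi(\nu)=d\ln(1-s)+\int Z_\rho\ln\left(1+\frac{sL_wZ_\nu}{Z_{\nu_s}}\,\Delta^TU_\nu^{-1}\Delta\right)dy .$$

Divide by $s$ and let $s\to0$. The integrand is non-negative, so Fatou's lemma gives

$$d\ge\int L_wZ_\rho\,\Delta^TU_\nu^{-1}\Delta\,dy=\mathbb E_w\,q .$$

The fit is therefore faithful. Eq. (A.3) forces $R_b=1$ almost everywhere under $\nu_*$, and part (a) gives optimality.

**Part (c).** We use Glicksberg's theorem [23]: a set-valued map with closed graph and non-empty convex values, from a compact convex subset of a locally convex Hausdorff space to itself, has a fixed point.

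The map $\rho\mapsto\arg\max_\nu\Phi$ meets these conditions, by concavity and joint continuity. At a fixed point we have $\nu_*=\rho$, and so $\tau=1$. Part (b) shows that this posterior is faithful and minimises $\int\ln\sigma\,d\rho$, which gives the last claim. ∎

## B Convergence of the iteration

**The moment bound.** Let $x(w)=(1,\theta(w))$ and $\Gamma_\nu(y)=\int L_w\,xx^Td\nu$. Block inversion gives $x^T\Gamma_\nu^{-1}x=Z_\nu^{-1}+\Delta^TU_\nu^{-1}\Delta$, and hence

$$\beta_\nu(w)=\frac1{d+1}\int Z_\rho L_w\;x^T\Gamma_\nu^{-1}x\,dy. \tag{B.1}$$

It follows that $\int\beta_\nu\,d\nu=1$. The bounds of App. A show that $\beta_\nu$ is finite, positive and continuous. Every $\nu_k$ is therefore a non-degenerate probability measure.

The quantity $(x^T\Gamma^{-1}x)^{-1}=\min\{a^T\Gamma a:a^Tx=1\}$ is concave in $\Gamma$, and $\Gamma_\nu$ is linear in $\nu$. The arithmetic–geometric mean inequality then gives

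$$x^T\Gamma_{\bar\nu}^{-1}x\le\prod_{k=1}^T\big(x^T\Gamma_{\nu_k}^{-1}x\big)^{1/T}.$$

Applying Hölder's inequality in Eq. (B.1), we obtain $\beta_{\bar\nu}^T\le\prod_k\beta_{\nu_k}$. Therefore

$$\int\beta_{\bar\nu}^T\,d\nu_1\le\int d\nu_{T+1}=1. \tag{B.2}$$

Since $R_b^2\le(1+1/d)\beta_{\bar\nu}$, Eq. (4.2) follows. The statement on the size is Theorem 3(a) with $\nu=\bar\nu$.

**The uniform bound.** Write $\beta=\beta_{\bar\nu}$ and $Y(y)=Z_\rho\Gamma_{\bar\nu}^{-1}/(d+1)$, so that

$$\beta(w)=x(w)^T\,\mathbb E\big[Y(t(w)+\eta)\big]\,x(w).$$

For a shift $v$, the ratio $L_u(y+v)/L_u(y)$ depends on $u\in\mathcal W$ only through $e^{v\cdot t(u)}$. It therefore varies over $\mathcal W$ by at most a factor $e^{\ell|v|}$, which gives

$$Y(y+v)\preceq e^{\ell|v|}\,Y(y). \tag{B.3}$$

Let $w_0$ maximise $\beta$, with value $\beta_0$. For $u\in\mathcal W$ and $0\le s\le1$, put $w_s=w_0+s(u-w_0)$ and

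$$p(s)=x(w_s)^T\,\mathbb E\big[Y(t(w_0)+\eta)\big]\,x(w_s).$$

This is a non-negative polynomial of degree at most four, with $p(0)=\beta_0$. Since $|t(w_s)-t(w_0)|\le\ell s$, Eq. (B.3) gives

$$e^{-\Lambda s}p(s)\le\beta(w_s)\le e^{\Lambda s}p(s).$$

In particular, $0\le p\le e\beta_0$ on $[0,1/\Lambda]$.

Markov's polynomial inequality [24] states that a polynomial of degree at most $k$, with values in $[0,M]$ on an interval of length $l$, has derivative at most $k^2M/l$ in absolute value there. Thus $|p'|\le16e\Lambda\beta_0$ on $[0,1/\Lambda]$. At $s=\varepsilon/(45\Lambda)$ we obtain

$$\beta(w_s)\ge e^{-\Lambda s}(1-16e\Lambda s)\,\beta_0\ge(1-\varepsilon)\,\beta_0 .$$

As $u$ ranges over $\mathcal W$, these points $w_s$ fill a subset of $\nu_1$-measure $s^N$. Eq. (B.2) then gives $s^N[(1-\varepsilon)\beta_0]^T\le1$. For the stated $T$ this implies $\beta_0\le e^\varepsilon/(1-\varepsilon)$, which proves Eq. (4.3). ∎

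## References

[1] L. Del Debbio, T. Giani and M. Wilson, *Bayesian approach to inverse problems: an application to NNPDF closure testing*, arXiv:2111.05787.

[2] L. A. Harland-Lang, T. Cridge and R. S. Thorne, *A stress test of global PDF fits*, arXiv:2407.07944.

[3] A. Barontini, M. N. Costantini, G. De Crescenzo, S. Forte and M. Ubiali, *Evaluating the faithfulness of PDF uncertainties in the presence of inconsistent data*, arXiv:2503.17447.

[4] M. N. Costantini, L. Mantani, J. M. Moore and M. Ubiali, *A linear PDF model for Bayesian inference*, JHEP 04 (2026) 068, arXiv:2507.16913.

[5] R. Barrué et al., *Proton structure from neural simulation-based inference at the LHC*, arXiv:2604.13157.

[6] A. Candido, L. Del Debbio, T. Giani and G. Petrillo, *Bayesian inference with Gaussian processes for the determination of parton distribution functions*, arXiv:2404.07573.

[7] L. Del Debbio, T. Giani, L. Mantani and M. Ubiali, *Parton distribution functions from Gaussian processes: a Bayesian determination from Deep-Inelastic Scattering data*, arXiv:2612.28921.

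[8] J. Kiefer and J. Wolfowitz, Canad. J. Math. 12 (1960) 363.

[9] M. S. Pinsker, Probl. Inf. Transm. 16 (1980) 120.

[10] D. L. Donoho, Ann. Statist. 22 (1994) 238.

[11] A. Juditsky and A. Nemirovski, Ann. Statist. 46 (2018) 1603, arXiv:1602.01355.

[12] J. W. Pratt, J. Amer. Statist. Assoc. 56 (1961) 549.

[13] S. N. Evans, B. B. Hansen and P. B. Stark, Bernoulli 11 (2005) 571.

[14] U. K. Müller and A. Norets, J. Amer. Statist. Assoc. 111 (2016) 1233.

[15] D. V. Lindley, Biometrika 44 (1957) 187.

[16] L. Vandenberghe, S. Boyd and S.-P. Wu, SIAM J. Matrix Anal. Appl. 19 (1998) 499.

[17] S. Kwapień, *A remark on the median and the expectation of convex functions of Gaussian vectors*, in *Probability in Banach Spaces 9*, Birkhäuser (1994) 271.

[18] T. Royen, Far East J. Theor. Stat. 48 (2014) 139, arXiv:1408.1028.

[19] D. G. Rasines and G. A. Young, Biometrika 110 (2023) 597.

[20] S. D. Silvey, D. M. Titterington and B. Torsney, Commun. Statist. A 7 (1978) 1379.

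[21] M. B. Cohen, B. Cousins, Y. T. Lee and X. Yang, *A near-optimal algorithm for approximating the John ellipsoid*, arXiv:1905.11580.

[22] A. P. Dawid and P. Sebastiani, Ann. Statist. 27 (1999) 65.

[23] I. L. Glicksberg, Proc. Amer. Math. Soc. 3 (1952) 170.

[24] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer (1995).
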